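# Longitudinal 5-branes of any shape and any number in Matrix theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct Matrix theory configurations describing $n$ longitudinal 5-branes on an arbitrary closed oriented 4-manifold in transverse space. The number $n\ge1$, the matrix size $N$ and the distribution of longitudinal momentum are independent. In particular, there is a single spherical 5-brane for every large $N$. As $N\to\infty$ the potential energy converges to the value fixed by the M5-brane tension, and we prove that no configuration with the same locus and charge has a lower limiting energy. At leading order the membrane charge vanishes, and the coarse-grained force and the long-distance interaction with a graviton take their eleven-dimensional values.

## 1 Introduction

Matrix theory [1] describes membranes of general shape: the regularization of [2] turns an embedded surface into $N\times N$ matrices with the correct large $N$ energy. For the longitudinal 5-brane (L5-brane), such a description has been available only in special cases. Flat L5-branes correspond to instantons on a dual torus [3, 4]. Castelino, Lee and Taylor [5] showed that the fuzzy 4-sphere (see also [6]) is a curved example. It exists for
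$$N=\tfrac16(n+1)(n+2)(n+3)$$
and describes, to leading order, $n$ coincident branes. The number of branes therefore grows with $N$. Other matrix sizes, other shapes and the separation of the branes were left open in [5].

Later work identified this sphere with a 2-sphere bundle over $S^4$ and studied its fluctuations [7]. Covariant spheres were built from other representations of $SO(5)$ and $SO(6)$ [8, 9]. They give further values of $N$ but remain tied to the round sphere. Nakayama and Shimono [10] gave up $SO(5)$ symmetry, using a twofold parametrization by $S^2\times S^2$ and a modified action. More general shapes come from quantizing a symplectic form [11, 12], but $S^4$ has none, and such a brane also carries membrane charge. To our knowledge, none of these constructions gives a fixed number of L5-branes, with the correct tension at large $N$, on a general 4-manifold or even on $S^4$.

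In this paper we construct such branes. We project a lattice of points on the manifold onto a Chern band, and then correct the projected coordinates so that the Berry connection becomes an instanton. The number of branes is the second Chern number of the band, while $N$ counts lattice sites, so the two are independent.

Several ingredients are known. Projected coordinates act as covariant derivatives in momentum space [13]. Four-dimensional Chern bands were studied in [14], and almost commuting matrices were obtained from band projections in [15]. Our use of a rescaled Dirac operator follows the idea of [16]. The constant-curvature instantons are 't Hooft's [17], and such fields were used to cancel membrane charge on flat branes in [18]. What is new is a way to join these flat configurations over a curved manifold at vanishing cost in energy.

Section 2 states the required properties and gives the construction. Section 3 treats energy, charges, forces and gravitational interactions, and Section 4 concludes. Two lemmas are proved in the appendices.

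## 2 Matrix L5-brane construction

### 2.1 Properties

In units where $2\pi l_{11}^3=R$, the bosonic energy of nine Hermitian matrices is
$$E=\frac1R\Big(\tfrac12\mathrm{Tr}\,\dot X_i\dot X_i+V\Big),\qquad V=\tfrac14\mathrm{Tr}\,F_{ij}F_{ij},\qquad F_{ij}=-i[X_i,X_j].$$
An M5-brane wrapped on the longitudinal circle has energy $2\pi RT_{M5}=1/(4\pi^2R)$ per unit 4-volume. With the normalization of [5], the L5-brane charge is $4\pi^2\,\mathrm{Tr}\,\Omega_{ijkl}$. Here $\Omega_{ijkl}$ is half the signed sum of the 24 orderings of $X_iX_jX_kX_l$:
$$\Omega_{ijkl}=-\tfrac12\big(\{F_{ij},F_{kl}\}-\{F_{ik},F_{jl}\}+\{F_{il},F_{jk}\}\big).\tag{1}$$

Let $\Sigma\subset\mathbb R^9$ be a smooth closed connected oriented 4-manifold. Denote its volume element by $dA$, its unit tangent 4-vector by $\tau_{ijkl}$ and its tangent projector by $\Pi_{ij}$. Let $\rho>0$ be smooth, with $\int_\Sigma\rho\,dA=1$. For a polynomial $f$, let $f(X)$ be its symmetrically ordered value. We write $\|\cdot\|$ for the operator norm and put
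$$\hbar=\sqrt{n/N}.$$
We ask that the following hold for every polynomial $f$ as $N\to\infty$.

**I. Locus.** The matrices become commuting coordinates on $\Sigma$:
$$\|F_{ij}\|\to0,\qquad\limsup\|f(X)\|\le\max_\Sigma|f|.$$

**II. Longitudinal 5-brane charge.** The charge density is that of $n$ branes:
$$\frac{4\pi^2}{n}\mathrm{Tr}\,f(X)\,\Omega_{ijkl}\to\int_\Sigma f\,\tau_{ijkl}\,dA .$$

**II′. Local flatness.** The charge is spread evenly over the 0-branes:
$$\frac1N\mathrm{Tr}\Big(\frac{\Omega_{ijkl}}{\hbar^2}-\Big(\frac{\tau_{ijkl}}{4\pi^2\rho}\Big)(X)\Big)^2\to0 .$$
Here $\tau/\rho$ is extended to a smooth function of compact support and evaluated by Weyl's formula $f(X)=\int\hat f(k)e^{ik\cdot X}d^9k$.

**III. Tension.** The stress is tangential and isotropic, with the M5-brane value:
$$\frac{4\pi^2}{n}\mathrm{Tr}\,f(X)\,F_{ik}F_{jk}\to\int_\Sigma f\,\Pi_{ij}\,dA .$$

**IV. Spectrum.** The 0-branes have density $\rho$:
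$$\frac1N\mathrm{Tr}\,f(X)\to\int_\Sigma f\rho\,dA .$$

**Theorem 1.** *For every $\Sigma$, $\rho$ and $n\ge1$ there is a sequence of $N\times N$ matrices, defined for all $N$, with properties I, II, III and IV. It also satisfies (11), (12) and (14) below. Moreover:*

*(a) If $n\ge2$, then II′ holds and $\|F_{ij}\|\le C\hbar$. In this case $n$ may also vary with $N$, provided $n/N\to0$.*

*(b) If $n=1$, then for any prescribed $L_N\to\infty$ one can arrange $\|F_{ij}\|\le L_N\hbar$ for large $N$.*

For a round sphere of radius $r$ and constant $\rho$, property I gives $\|X_iX_i-r^2\|\to0$, and IV gives the eigenvalue density proportional to $r^2-x^2$. Property II′ becomes
$$\epsilon^{ijklm}X_iX_jX_kX_l=\frac{4nr^3}{3N}\,\big(X_m+o(1)\big)$$
in the normalized Hilbert–Schmidt norm. At $N\simeq n^3/6$ the coefficient is $8r^3/n^2$, as in [5].

### 2.2 Construction

We first take $n=1,2,3$. Larger $n$ will follow by direct sums.

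**Instantons.** We need a unitary connection $\nabla$ on a bundle of rank $2n$ over $T^4=\mathbb R^4/2\pi\mathbb Z^4$, with $c_1=0$ and $c_2=n$. Write $\mathcal F_{\mu\nu}=i[\nabla_\mu,\nabla_\nu]$, and let $\Omega(\mathcal F)$ be (1) with indices $1234$, evaluated on $\mathcal F$. When $c_1=0$, the Chern–Weil formula reads $4\pi^2c_2=\int\mathrm{tr}\,\Omega(\mathcal F)\,d^4\xi$.

For $n=2,3$, start from the anti-self-dual forms
$$\omega_1=d\xi^{12}-d\xi^{34},\qquad\omega_2=d\xi^{13}+d\xi^{24},\qquad\omega_3=d\xi^{14}-d\xi^{23}.$$
Let $v=\omega_a-\omega_b$ with $a\ne b$. Among $\mu<\nu$, the integer $v_{\mu\nu}$ is even for exactly two complementary pairs of indices. Set $u_\mu=\sigma_1$ on one pair and $u_\mu=\sigma_3$ on the other, so that $u_\mu u_\nu=(-1)^{v_{\mu\nu}}u_\nu u_\mu$. The boundary conditions
$$\psi(\xi+2\pi\hat\mu)=e^{iv_{\mu\nu}\xi_\nu/4}\,u_\mu\,\psi(\xi)$$
are then consistent and define a rank two bundle. On it, $\nabla_\nu=\partial_\nu-iv_{\mu\nu}\xi_\mu/8\pi$ has curvature $\mathcal F=v/4\pi$, and
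$$\Omega(\mathcal F)=\frac1{8\pi^2}\,\mathbb 1 .\tag{2}$$
Take the direct sum over $v=\pm(\omega_1-\omega_2)$ for $n=2$, and over $v=\omega_1-\omega_2,\ \omega_2-\omega_3,\ \omega_3-\omega_1$ for $n=3$. The fluxes sum to zero, so $c_1=0$, and (2) gives $c_2=n$.

For $n=1$ there is no exact instanton on $T^4$ [19]. We use the anti-self-dual BPST instanton [20] of size $s\ll1$. In singular gauge, multiply its potential by a cutoff equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. This gives an $SU(2)$ connection on $T^4$ with $c_2=1$. Its curvature is anti-self-dual for $|\xi|\le1$ and is $O(s^2)$ elsewhere.

Let $\langle\cdot\rangle$ be the average over $T^4$ of $\frac1{2n}\mathrm{tr}$. Define
$$G(F)=F_{ij}F_{jk}F_{kl}F_{li}-\tfrac14(F_{ij}F_{ij})^2,$$
symmetrized in its four factors. Wherever $\mathcal F$ is anti-self-dual, $\mathrm{tr}\,\mathcal F_{\mu\lambda}\mathcal F_{\nu\lambda}=\delta_{\mu\nu}\,\mathrm{tr}\,\Omega(\mathcal F)$. There we also have $G(\mathcal F)=0$, because the polynomial $G$ vanishes on the linear space of anti-self-dual forms and hence so does its polarization. Therefore
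$$\langle\mathcal F_{\mu\nu}\rangle=0,\quad\langle\Omega(\mathcal F)\rangle=\frac1{8\pi^2},\quad\langle\mathcal F_{\mu\lambda}\mathcal F_{\nu\lambda}\rangle=\frac{\delta_{\mu\nu}}{8\pi^2}+O(s^4),\quad\langle G(\mathcal F)\rangle=O(s^8).\tag{3}$$
The error terms are absent for $n=2,3$.

**Cells.** Let $g$ be the induced metric on $\Sigma$. The metric $\rho^{1/2}g$ has volume element $\rho\,dA$. Fix a small $\kappa>0$. By Vitali's covering theorem there are finitely many disjoint closed balls, with oriented coordinates $y_\mu$, such that:

- on each ball, $\rho^{1/2}g$ is Euclidean up to relative error $\kappa$;
- the union $U$ of their interiors omits volume at most $\kappa$.

Interpolating just outside the balls gives a smooth metric $g'$ that is exactly Euclidean on them and is within $O(\kappa)$ of $\rho^{1/2}g$ everywhere. Distances $d$ refer to $g'$. On $U$ there is an oriented $g$-orthonormal frame $t^\mu$ with
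$$e_i^\mu:=\frac{\partial x_i}{\partial y_\mu}=\rho^{-1/4}t_i^\mu+O(\kappa),\qquad d^4y=(1+O(\kappa))\,\rho\,dA .\tag{4}$$

Now take a lattice spacing $\delta$. From here on, every statement is for $\delta<\delta_0(\kappa)$, and $o(1)$ means $\delta\to0$ at fixed $\kappa$. **Constants $C$, including those in $O(\cdot)$, are independent of both $\kappa$ and $\delta$.** They may depend on $\Sigma$, $\rho$, the instanton and the test functions.

Divide $\Sigma$ into cells. First take all cubes of side $\delta$ of the coordinate lattices that lie in $U$. Cut the remainder along the Voronoi cells of a maximal $\delta$-separated set, discarding pieces of measure zero. Label each cell by its center or Voronoi point $a$, so that it lies in the ball $B(a,2\delta)$. Comparing volumes shows that:

- a ball of radius $t\delta$ contains at most $C(1+t)^4$ labels;
- at most $C\kappa\delta^{-4}$ cells are not lattice cubes, since their labels lie within $3\delta$ of $\Sigma\setminus U$.

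**Local matrices.** Attach a copy of $\mathbb C^{4n}$ to each cell. Call a family of matrices $A$ *local* if its blocks satisfy
$$\|A(a,a')\|\le C_l\,\big(1+d(a,a')/\delta\big)^{-l}\qquad\text{for every }l.$$
Say that $A$ has *symbol* $\sigma(y,\xi)$, a smooth matrix function on $U\times T^4$, if for each $z\in\mathbb Z^4$
$$A(a,a-\delta z)-\hat\sigma(a,z)\to0,\qquad\hat\sigma(a,z)=\int e^{iz\cdot\xi}\sigma(a,\xi)\frac{d^4\xi}{(2\pi)^4},$$
uniformly for $a$ in compact subsets of $U$. A smooth function $f$ on $\Sigma$ acts diagonally by its values $f(a)$, and has symbol $f$.

**Lemma 1.** *Local matrices are uniformly bounded. Products of local matrices are local, and their symbols multiply. If $A$ is local with symbol $\sigma$, then $\delta^{-1}[f,A]$ is local with symbol $i\,\frac{\partial f}{\partial y_\mu}\frac{\partial\sigma}{\partial\xi_\mu}$, and*
$$\delta^4\,\mathrm{Tr}A=\int_Ud^4y\int\frac{d^4\xi}{(2\pi)^4}\,\mathrm{tr}\,\sigma+O(\kappa)+o(1).$$

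**Lemma 2.** *There is a local orthogonal projection $P$ whose symbol $p(\xi)$ is independent of $y$ and $\kappa$. The range of $p$ is a bundle over $T^4$ of rank $2n$, with $c_1=0$ and $c_2=n$.*

The proofs are in Appendices A and B. The point of Lemma 2 is that $P$ is defined on all of $\Sigma$, with the same bounds in the irregular region between the balls as inside them.

**The matrices.** Complex bundles of rank at least two over $T^4$ are classified by their rank, $c_1$ and $c_2$. We may therefore identify the instanton bundle unitarily with the range of $p$. Two unitary connections differ by a one-form, so
$$\nabla_\mu=p\,\partial_\mu-i\beta_\mu,\qquad\beta_\mu=\beta_\mu^\dagger=p\beta_\mu p,$$
with $\beta_\mu(\xi)$ smooth. For cubes $a,a'$ in the same ball, set
$$\tilde B_i(a,a')=\tfrac12\big(e^\mu_i(a)+e^\mu_i(a')\big)\,\hat\beta_\mu\big((a-a')/\delta\big),$$
and set all other blocks to zero. Then $B_i=P\tilde B_iP$ is Hermitian and local, with symbol $e_i^\mu\beta_\mu$. On the range of $P$ we define
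$$X_i=Px_iP+\delta B_i .\tag{5}$$

The $x_i$ commute and $B_i=PB_iP$, so we have the exact identity
$$[X_i,X_j]=P\big[[x_i,P],[x_j,P]\big]P+\delta\,P\big([x_i,B_j]-[x_j,B_i]\big)P+\delta^2[B_i,B_j].$$
By Lemma 1, $\delta^{-2}[X_i,X_j]$ is local, with symbol
$$e_i^\mu e_j^\nu\Big(-p[\partial_\mu p,\partial_\nu p]p+i\,p(\partial_\mu\beta_\nu-\partial_\nu\beta_\mu)p+[\beta_\mu,\beta_\nu]\Big)=-e_i^\mu e_j^\nu\,[\nabla_\mu,\nabla_\nu].$$
Thus
$$\delta^{-2}F_{ij}\ \text{ is local, with symbol }\ e_i^\mu e_j^\nu\,\mathcal F_{\mu\nu}(\xi).\tag{6}$$
Lemma 1 also shows that $\delta^{-3}[X_l,F_{ij}]$ is local. For a polynomial $f$ it follows that
$$f(X)=PfP+\delta\cdot(\text{local}),\qquad-i[f(X),X_j]=(\partial_lf)(X)F_{lj}+\delta^3\cdot(\text{local}).\tag{7}$$
Duhamel's formula gives $\|e^{ik\cdot X}-Pe^{ik\cdot x}P\|\le C|k|\delta$ on the range of $P$. Hence $\|f(X)-PfP\|\le C\delta$ holds also for smooth $f$ of compact support.

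### 2.3 All values of $N$ and $n$

The matrices (5) have size $\mathrm{Tr}P=2n\delta^{-4}(1+O(\kappa)+o(1))$. Given a large $N$, define $\delta$ by
$$2n\delta^{-4}=(1-C_0\kappa)N,$$
with the constant $C_0$ chosen large enough that $\mathrm{Tr}P\le N$. Bring the size up to $N$ by adjoining $O(\kappa N)$ blocks of size one, each equal to a point of $\Sigma$. These blocks have $F=0$. Since $\delta^2=\sqrt2\,\hbar\,(1+O(\kappa))$, equations (6) and (7) give
$$\|F_{ij}\|\le C\hbar,\qquad\|f(X)\|\le\max_\Sigma|f|+C\delta .\tag{8}$$

Let $\mathcal P$ be any noncommutative polynomial in the components of $F$. Combining Lemma 1 with (4), (6) and (7) gives the basic trace formula
$$\frac1N\mathrm{Tr}\,f(X)\,\mathcal P\Big(\frac{F_{ij}}\hbar\Big)=\int_Uf\rho\,\Big\langle\mathcal P\Big(\sqrt{2/\rho}\;t_i^\mu t_j^\nu\mathcal F_{\mu\nu}\Big)\Big\rangle\,dA+O(\kappa)+o(1).\tag{9}$$
Factors of $f(X)$ may be placed anywhere in the product, because their symbols are scalar.

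Taking $\mathcal P=1$ gives IV. Taking $\mathcal P=\Omega_{ijkl}$ and $\mathcal P=F_{ik}F_{jk}$, and using (3) and $N\hbar^2=n$, gives II and III. In each case the error is $O(\kappa)+o(1)$, together with the $O(s^4)$ term of (3) when $n=1$. For $n=2,3$, equation (2) shows that $\Omega_{ijkl}/\hbar^2-P(\tau_{ijkl}/4\pi^2\rho)P$ has symbol $O(\kappa)$. Applying Lemma 1 to its square gives II′ with error $O(\kappa)+o(1)$.

It remains to remove the errors. They are linear or multilinear in the test polynomials, both here and in Section 3, so it is enough to control monomials. At stage $j$, choose in this order $s$ (if $n=1$), then $\kappa$, then $N_j>N_{j-1}$. Do so in such a way that all errors involving monomials of degree at most $j$ are below $1/j$ for $N\ge N_j$. Use this stage for $N_j\le N<N_{j+1}$.

For $n=2,3$, the constant in $\|F_{ij}\|\le C\hbar$ is the same at every stage. For $n=1$ it depends on $s$, and we increase $N_j$ until it is below $L_N$ and $\|F_{ij}\|<1/j$ for all $N\ge N_j$.

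Finally, write any $n\ge2$ as a sum of terms $n_a\in\{2,3\}$. Write $N=\sum N_a$ with $N_a=n_aN/n+O(1)$, and take the direct sum of the corresponding configurations. If $n/N\to0$, every $N_a$ tends to infinity and $n_a/N_a=\hbar^2(1+o(1))$ uniformly. Norms are maxima over the blocks and normalized traces are averages, so all the properties persist. This proves Theorem 1, apart from the three limits derived from (9) in Sections 3.3–3.5.

## 3 Physical properties

### 3.1 Energy

Set $f=1$ in III and contract the indices. Then
$$\frac Vn\to\frac{\mathrm{Vol}(\Sigma)}{4\pi^2},\tag{10}$$
so the potential energy is $n\,(2\pi R\,T_{M5})\,\mathrm{Vol}(\Sigma)\,(1+o(1))$. For the sphere, $V/n\to\frac23r^4$. The usual BPS argument extends to curved branes and shows that this value is optimal.

**Theorem 2.** *Every sequence with properties I and II satisfies $\liminf V/n\ge\mathrm{Vol}(\Sigma)/4\pi^2$. In particular, $\max_{ij}\|F_{ij}\|\ge c\hbar$ for large $N$, with $c>0$.*

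*Proof.* For a 4-form $\omega$ with polynomial coefficients, let $M_\omega$ be the matrix with entries $\omega_{ijkl}$, rows $i<j$ and columns $k<l$. By (1) and the Cauchy–Schwarz inequality,
$$\Big|\sum_{i<j<k<l}\mathrm{Tr}\,\omega_{ijkl}(X)\,\Omega_{ijkl}\Big|=\frac12\Big|\sum_{i<j,\ k<l}\mathrm{Tr}\,F_{ij}\,\omega_{ijkl}(X)\,F_{kl}\Big|\le\|M_\omega(X)\|\,V.\tag{$*$}$$
By I, the map $f\mapsto(f(X))_N$ extends to a $*$-homomorphism from $C(\Sigma)$ to the $C^*$-algebra of bounded matrix sequences modulo null sequences. Such a map is contractive on matrix-valued functions too, so $\limsup\|M_\omega(X)\|\le\max_\Sigma\|M_\omega\|$.

Now let $\omega$ approach $\tau$ uniformly on $\Sigma$. The matrix $M_\tau$ is the Hodge star on tangential 2-forms and vanishes on their orthogonal complement, so it has norm one. Property II then gives the first claim. The second follows from $V\le18N\max\|F_{ij}\|^2$. ∎

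### 3.2 4-brane charge

On the sphere, the number of branes can be read off exactly at finite $N$. Take Euclidean gamma matrices with $\Gamma_1\Gamma_2\Gamma_3\Gamma_4=\Gamma_5$. Following [15], let $\mathrm{ind}\,X$ be half the signature of $\mathcal D=\sum_{i=1}^5\Gamma_i\otimes X_i$.

**Theorem 3.** *There are absolute constants $C$ and $\theta_0>0$ with the following property. Let five Hermitian matrices of any size satisfy $\|X_iX_i-r^2\|\le\theta r^2$ and $\|F_{ij}\|\le\theta r^2$, with $\theta\le\theta_0$. Then $\mathcal D$ is invertible, and*
$$\Big|\mathrm{ind}\,X-\frac{3}{4r^5}\,\epsilon^{ijklm}\,\mathrm{Tr}\,X_iX_jX_kX_lX_m\Big|\le C\theta\,\frac V{r^4},\qquad V\ge\tfrac23(1-C\theta)\,r^4\,|\mathrm{ind}\,X| .$$

*Proof.* Set $r=1$. Then $\mathcal D^2=1+Y+Z$, with $Y=X_iX_i-1$ and $Z=\frac i2\Gamma_i\Gamma_jF_{ij}$. Both have norm $O(\theta)$, and $\mathrm{Tr}Z^2=8V$. Expand
$$2\,\mathrm{ind}\,X=\mathrm{Tr}\,\mathcal D\,(1+Y+Z)^{-1/2}$$
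in words in $Y$ and $Z$. Words with at most one $Z$ have vanishing gamma trace. The word $Z^2$ contributes $\frac32\epsilon^{ijklm}\mathrm{Tr}X_iX_jX_kX_lX_m$. Every other word has length $l\ge3$ and contains two factors of $Z$, so it contributes at most $C(C\theta)^{l-2}V$. Summing the series gives the first estimate.

For the second, use $(*)$ with $\omega_{ijkl}=\epsilon_{ijklm}x_m$. It bounds the quintic trace by $2\|M_\omega(X)\|V$. The identity $M_\omega(x)^3=|x|^2M_\omega(x)$ implies $\|M_\omega(X)^3-M_\omega(X)\|\le C\theta$, and hence $\|M_\omega(X)\|\le1+C\theta$. ∎

For the spheres of Theorem 1 with fixed $n$, we have $\theta\to0$ and $V$ bounded. Property II then gives $\mathrm{ind}\,X=n$ exactly for all large $N$. By (10), the constant $\frac23$ in Theorem 3 is sharp for each fixed $n$.

### 3.3 Absence of 2-brane charge

The moments of the membrane charge are $\mathrm{Tr}\,f(X)F_{ij}$. A brane obtained by quantizing a symplectic form has moments of order $N\hbar$. Here $\langle\mathcal F\rangle=0$, so (9) gives
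$$\frac1{N\hbar}\,\mathrm{Tr}\,f(X)F_{ij}\to0 .\tag{11}$$
Every moment of the membrane charge therefore vanishes at leading order.

### 3.4 Equations of motion

The Matrix equation of motion is $\ddot X_i=-[[X_i,X_j],X_j]$. Cyclicity of the trace and (7) give
$$\mathrm{Tr}\,f(X)\ddot X_i=i\,\mathrm{Tr}\,F_{ij}[f(X),X_j]=-\mathrm{Tr}\,(\partial_lf)(X)\,F_{lj}F_{ij}+O(\delta).$$
Apply III and integrate by parts on $\Sigma$. With $H_i=\Delta_\Sigma x_i$ the mean curvature vector, we obtain
$$\frac{4\pi^2}n\,\mathrm{Tr}\,f(X)\,\ddot X_i\to\int_\Sigma f\,H_i\,dA .\tag{12}$$
This is the weak form of $N\rho\,\ddot x=\frac n{4\pi^2}H$, which is Newton's law for a brane with the M5 tension whose inertia is its longitudinal momentum.

For the round sphere with constant $\rho$ it reads $\ddot r=-\frac{8n}{3N}r^3$. This is the equation found in [5], now with $n$ and $N$ independent. Equation (12) concerns the acceleration of the constructed configuration at one instant.

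### 3.5 Long-range interactions

Give the brane the velocity $\dot X_i=\hbar\,u_i(X)$, where $u=\nabla\phi$ for a polynomial $\phi$. Then $\dot X$ is the gradient of the invariant $\hbar\,\mathrm{Tr}\,\phi(X)$, so the Gauss constraint $[X_i,\dot X_i]=0$ holds exactly. Radial pulsation corresponds to $\phi\propto|x|^2$.

At a large distance $b$, the leading one-loop potential with a stationary graviton is $-5W/128b^7$ [21, 5]. Separating time and space components, the coupling $W$ is
$$W=24\,\mathrm{STr}\Big[(\dot X_i\dot X_i)^2+\dot X_k\dot X_kF_{ij}F_{ij}-4\dot X_i\dot X_jF_{ik}F_{jk}+G(F)\Big],\tag{13}$$
where STr symmetrizes the four factors in each term. We evaluate this with (9) and (3). The two middle terms combine to $4(|u|^2-u_i\Pi_{ij}u_j)=4|u_\perp|^2$ times $\hbar^4/4\pi^2\rho$. The static term $G$ drops out. Hence
$$\frac N{n^2}\,W\to96\int_\Sigma\Big(\frac{\rho\,|u|^4}4+\frac{|u_\perp|^2}{4\pi^2}\Big)dA .\tag{14}$$

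In supergravity the potential is $-\frac{15}4R\,T^{--}/b^7$, with $T^{--}$ integrated over the source [21]. An L5-brane carrying longitudinal momentum has stress tensor per unit 4-volume
$$\frac{N\rho}R\,\ell^M\ell^N-\frac n{4\pi^2R}\,\eta_\parallel^{MN}.$$
Here $\eta_\parallel$ is the metric projected onto the world-volume, and $(\ell^+,\ell^i,\ell^-)=(1,\dot x_i,\frac12|\dot x|^2)$ is null. A unit normal $\nu_i$ to $\Sigma$ lifts to the world-volume normal $(0,\nu_i,\nu\cdot\dot x)$, so $\eta_\parallel^{--}=-|\dot x_\perp|^2$. With $\dot x=\hbar u$, equation (14) says precisely that $W=96R\,T^{--}$ at leading order.

The two potentials thus agree for every shape and every $n$. In particular, there is no static force at this order. For a pulsating sphere, $W\simeq24N\dot r^4+64\,n\,r^4\dot r^2$, which reduces to the result of [5] when $N\simeq n^3/6$.

### 3.6 Fluctuations

In [5], deformations were sought among symmetrized polynomials in the matrices of the round sphere, and the equations of motion were found not to close on that class. Here the projection and the instanton are adapted to each shape. A finite deformation of the sphere therefore has the energy (10) and the force (12) of the deformed 5-brane.

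Coincident branes can also be separated. For any $N=N_1+N_2$ with both parts large, let $X^{(1)}$ and $X^{(2)}$ be single spheres of radius $r$ and sizes $N_1$ and $N_2$. The family
$$(1+t)X^{(1)}\oplus(1-t)X^{(2)}$$
describes a double sphere at $t=0$ and two concentric spheres otherwise. Its potential tends to $\frac23r^4\big((1+t)^4+(1-t)^4\big)$, and no 0-branes are lost. The counting obstacle noted in [5], where a double sphere has $N=10$ and a single one has $N=4$, does not arise.

## 4 Conclusions

Classical Matrix theory contains L5-branes of every smooth closed oriented shape, in every number, and with any smooth positive distribution of longitudinal momentum. Their limiting energy is the M5-brane value, and this is the minimum allowed by their locus and charge.

Two exact features of the sphere of [5] are not retained. Our round spheres are $SO(5)$ invariant only in their limiting densities. They are also not known to give shape-preserving solutions: we have established the force law at an instant, and have not shown that the Matrix evolution follows the 5-brane evolution for a finite time.

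The single brane is also special. Our construction for $n=1$ does not give II′, and it misses the optimal commutator bound by an arbitrarily slowly growing factor. The cause is the absence of a charge-one instanton on $T^4$. We do not know whether every single spherical L5-brane of minimal energy must share this feature.

## Appendix A. Proof of Lemma 1

The bound on the number of labels in a ball gives $\sum_{a'}(1+d(a,a')/\delta)^{-5}\le C$. Schur's test then bounds the norm of a local matrix. Products are local because
$$1+d(a,a'')/\delta\le\big(1+d(a,a')/\delta\big)\big(1+d(a',a'')/\delta\big).$$

In the sum $\sum_{a'}A(a,a')A'(a',a-\delta z)$, the terms with $d(a,a')>t\delta$ contribute $O(1/t)$, uniformly in $\delta$. For $a$ in a compact subset of $U$ and small $\delta$, the remaining terms involve boundedly many cubes of one ball. Letting $\delta\to0$ and then $t\to\infty$ gives the convolution of the Fourier coefficients, which corresponds to the product of the symbols.

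Next, $\delta^{-1}[f,A]$ has blocks $\delta^{-1}(f(a)-f(a'))A(a,a')$. These are local because $f$ is Lipschitz. At $a'=a-\delta z$ they approach $z_\mu\frac{\partial f}{\partial y_\mu}\hat\sigma(a,z)$, which is the Fourier coefficient of the stated symbol.

Finally, choose a compact subset of $U$ that omits volume at most $\kappa$ of $U$. The cubes in it contribute a Riemann sum to $\delta^4\sum_a\mathrm{tr}A(a,a)$. The other cells number $O(\kappa\delta^{-4})$ and have bounded blocks. This proves the trace formula. ∎

## Appendix B. Proof of Lemma 2

**A gapped operator.** Every closed oriented 4-manifold has a spin$^c$ structure [22]. Choose one, with a determinant connection that is flat on the coordinate balls. Let $D$ be its Dirac operator for the metric $g'$, and let $\gamma$ be the chirality. On each ball we can take $D=-i\Gamma_\mu\partial_\mu$ and $\gamma=\Gamma_5$.

Fix a real even Schwartz function $w$ with $w(0)=1$ whose Fourier transform is supported in $[-1,1]$. For a small constant $\eta$, chosen below, put $m=\eta/\delta$ and
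$$h=\frac Dm\,w(D/m)+\gamma\,\big(1-2w(D/m)\big).$$
The two terms are self-adjoint and anticommute. Thus $h^2$ is the function $t^2w(t)^2+(1-2w(t))^2$ of $t=D/m$. This function never vanishes and tends to $1$ at infinity. Hence $c\le|h|\le K$, with $c>0$ and $K$ depending only on $w$. We also have $\|D(h-\gamma)\|\le Cm$. Since $e^{itD}$ has unit propagation speed [23], $h$ has range at most $1/m$.

**Compression to the cells.** Trivialize the spinor bundle over each $B(a,2\delta)$ by radial parallel transport. Let $\Lambda$ be the orthogonal projection onto spinors that are constant on every cell in these frames. It commutes with $\gamma$, and its range has one copy of $\mathbb C^4$ per cell.

The mean over a cell is the best constant approximation on that cell, so we may compare it with the mean over $B(a,2\delta)$. These balls have bounded overlap, and for small $\delta$ the connection coefficients on them are at most $1$. Poincaré's inequality on the balls, followed by the Lichnerowicz formula, gives
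$$\|(1-\Lambda)\psi\|\le C\delta\big(\|\nabla\psi\|+\|\psi\|\big)\le C\delta\|D\psi\|+C_\kappa\delta\|\psi\| .$$
Only $C_\kappa$ depends on the curvature, and so on $\kappa$. It follows that
$$\|(1-\Lambda)h\Lambda\|=\|(1-\Lambda)(h-\gamma)\Lambda\|\le C\eta+C_\kappa\delta .$$
We can therefore fix $\eta$, independently of $\kappa$, so that the finite matrix $Q=\Lambda h\Lambda$ satisfies $c/2\le|Q|\le K$ on the range of $\Lambda$ for small $\delta$. Its blocks vanish when $d(a,a')>(4+1/\eta)\delta$.

**The symbol.** By finite propagation, the blocks of $Q$ well inside a ball equal their values on flat $\mathbb R^4$. Fourier transformation gives the symbol
$$q(\xi)=\sum_{\zeta\in\xi+2\pi\mathbb Z^4}S(\zeta)\,h_0(\zeta/\eta),$$
where
$$S(\zeta)=\prod_\mu\frac{\sin^2(\zeta_\mu/2)}{(\zeta_\mu/2)^2},\qquad h_0(t)=w(|t|)\,t_\mu\Gamma_\mu+\big(1-2w(|t|)\big)\Gamma_5 .$$
The weights $S$ in this sum add up to $1$. Also $S(\xi)=1+O(|\xi|^2)$, and $h_0-\Gamma_5$ decays rapidly. Hence $q(\xi)=h_0(\xi/\eta)+O(\eta^2)$ on $[-\pi,\pi]^4$, and we take $\eta$ small enough that $|q|\ge c/2$ as well.

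Regard $q$ and $h_0$ as vectors in $\mathbb R^5$. For small $\eta$, the map $q:T^4\to\mathbb R^5\setminus\{0\}$ has the same degree as $h_0:\mathbb R^4\cup\{\infty\}\to\mathbb R^5\setminus\{0\}$. The map $h_0$ meets the negative fifth axis only at $t=0$, and does so transversally. The degree is therefore $\pm1$.

The positive eigenspace of $q$ is thus the pull-back of the basic instanton bundle on $S^4$ by a map of degree $\pm1$. It has rank two, $c_1=0$ and $c_2=\pm1$. The negative eigenspace has the opposite $c_2$, so after replacing $Q$ by $-Q$ if necessary we have $c_2=1$.

**The projection.** Put
$$P=\tfrac12(1+\mathrm{sgn}\,Q)\otimes\mathbb 1_n,\qquad p=\tfrac12(1+\mathrm{sgn}\,q)\otimes\mathbb 1_n .$$
The binomial series for
$$\mathrm{sgn}\,Q=\frac QK\Big(1-\big(1-Q^2/K^2\big)\Big)^{-1/2}$$
converges geometrically in norm, at a rate independent of $\kappa$ and $\delta$. Its $l$-th term has range $O((l+1)\delta)$. The blocks of $P$ therefore decay exponentially in $d/\delta$, with uniform constants. Applying Lemma 1 to the partial sums shows that $P$ has symbol $p$. The range of $p$ has rank $2n$, $c_1=0$ and $c_2=n$. ∎
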